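\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
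\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bif}{\mathcal{BIF}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Unbounded continua for symmetric elliptic systems]{Unbounded continua of solutions to symmetric elliptic systems with an arbitrary linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global bifurcation, unbounded continua, symmetric spaces, equivariant degree}
\subjclass[2020]{Primary 35B32; Secondary 35J47, 35B06, 58J05}

\begin{abstract}
We consider systems $-\Delta_Mu=\nabla_uF(u,\lambda)$ with $\nabla^2_uF(0,\lambda)=\lambda A$ on a compact symmetric space. When the isometry group has rank at least three, we determine the nonsingular matrices $A$ which force unbounded bifurcating continua. If the positive and negative parts of $A$ are equivalent up to a scalar factor, all the continua may be bounded. Otherwise, for every potential, all but finitely many levels give unbounded continua. For semidefinite $A$ rank two suffices, and $0$ may be degenerate. Exceptional levels do occur, even for positive definite $A$. On general domains we remove the auxiliary hypotheses from a global bifurcation theorem of Stefaniak.
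\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold on which a compact Lie group $G$ of rank $l$ acts by isometries. This paper concerns the continua of weak solutions which bifurcate from $u=0$ for the system
\begin{equation}\label{eq:sys}
-\Delta_Mu=\nabla_uF(u,\lambda),\qquad u\colon M\to\bR^p,
\end{equation}
with the Neumann condition if $M$ has a boundary. The potential is invariant under a torus $T^r$, which may act trivially, and $\nabla^2_uF(0,\lambda)=\lambda A$. By a \emph{level} we mean a quotient $\beta/\alpha$ of nonzero eigenvalues of $-\Delta_M$ and $A$. We ask which levels give unbounded continua.

By the alternative of Rabinowitz \cite{Rab}, the bifurcation indices of the trivial solutions on a bounded continuum add up to zero. For the degree of equivariant gradient maps \cite{Geba,Ryb05} this is an identity in an Euler ring, and sometimes it can be shown to fail. This was done for spheres in \cite{Ryb96,RybSte,GolSte}, for hemispheres in \cite{RSS}, and for symmetric spaces in \cite{Ste1}. These results include non-cooperative systems, but the matrix $A$ has a single nonzero eigenvalue. Parity criteria for unbounded branches on a disc and a ball are given in \cite{GCL,CG}. For scalar equations, see \cite{Ste3} for unbounded continua under actions of cohomogeneity one, and \cite{AC} for reconnection of branches.

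The closest work is Stefaniak's paper \cite{Ste2}, whose standing assumptions (B1)--(B6) we adopt. Its Theorems~3.5 and~3.7 give global bifurcation provided that $\det A\ne0$ or that $-\Delta_M$ has no nonconstant $G$-invariant eigenfunction. Its Theorem~3.16 gives unboundedness on symmetric spaces provided that $\det A\neq0$ and
\begin{enumerate}
\item[(E)] each eigenspace of $A$ has a $T^r$-weight which occurs in no other eigenspace.
\end{enumerate}
For a system without symmetries of its own, (E) admits only scalar matrices.

We first show that neither proviso is needed for global bifurcation (Theorem~\ref{thm:global}). It is then natural to ask whether all the continua on a symmetric space are unbounded without (E). They are not, for two different reasons. Call $A$ \emph{balanced} if its negative spectrum is a rescaled mirror image of its positive spectrum, multiplicities included. If the corresponding eigenspaces are also equivalent as $T^r$-representations, then there is a potential for which every continuum is bounded (Theorem~\ref{thm:balanced}). Moreover, a bounded continuum can occur for positive definite $A$, on symmetric spaces with arbitrarily large $l$ (Theorem~\ref{thm:definite}).

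Our main result, Theorem~\ref{thm:main}, says that little else can go wrong. If $l\ge3$ and $A$ is not balanced, or if $l\ge2$ and $A$ is semidefinite, then every level outside a finite set gives an unbounded continuum. This set does not depend on $F$. Neither (E) nor nondegeneracy is assumed. For $l\ge 3$ we obtain a necessary and sufficient condition on $A$ (Corollary~\ref{cor:iff}). Two further results hold in every rank. For semidefinite $A$ on any compact homogeneous manifold, infinitely many levels give unbounded continua (Theorem~\ref{thm:window}). On a symmetric space, with $\det A\ne 0$, all levels do so if the eigenspaces of $A$ have linearly independent characters, a condition weaker than (E) (Theorem~\ref{thm:indep}). The cases left open are listed in Remark~\ref{rem:open}.

The unboundedness proofs of \cite{GolSte,Ste2} follow a weight which appears for the first time at a given level, so they use subgroups of codimension one. For a general matrix these terms can cancel. We use subgroups of codimension two and three as well. The main step, Lemma~\ref{lem:lattice}, completes a highest weight to a lattice which detects a single term in the sum of indices. The resulting equations force $A$ to be balanced.

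Section~\ref{sec:prelim} treats the Euler ring, the degree and the weights of eigenfunctions. Section~\ref{sec:main} contains the assumptions, the global bifurcation theorem, the unboundedness theorems and, finally, the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Euler ring of a torus}

By a \emph{lattice} we mean any subgroup $L$ of the character group of a torus $T$. Let $H\subset T$ be the common kernel of its elements, and put $[L]=\chi_T(T/H^+)$. These classes form a $\bZ$-basis of the Euler ring $U(T)$. The unit is $\bI=[0]$, and the zero is denoted by $\Theta$. The multiplication rule of \cite{GarRyb} reads
\[
[L]\star[L']=\begin{cases}[L+L']&\text{if }L\cap L'=0,\\ \Theta&\text{otherwise.}\end{cases}
\]
Thus $U(T)$ is graded by rank. For nonzero $n_i$ we have $[\bZ n_1]\star\dots\star[\bZ n_k]=[L]$ exactly when $n_1,\dots,n_k$ is a basis of $L$.

For a real representation $\bV$ let $\ch_\bV(n)$ be the multiplicity of the weight $n$ in $\bV\otimes\bC$. It is an even function of $n$. Put
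\[
e(\bV)=\frac12\sum_{n\ne0}\ch_\bV(n)[\bZ n],\qquad D(\bV)=\chi_T(S^\bV).
\]
The map $D$ turns direct sums into products. It equals $-\bI$ on the trivial line and $\bI-[\bZ n]$ on the plane with weights $\pm n\ne0$. Since $[\bZ n]^2=\Theta$,
\begin{equation}\label{eq:D}
D(\bV)=(-1)^{\dim\bV}\exp(-e(\bV)).
\end{equation}
In particular $D(\bV)$ is invertible.

Now let $\bT=T^r\times T^l$. We regard $U(T^r)$ as a subring of $U(\bT)$ through $\bZ^r\subset\bZ^r\times\bZ^l$, and write $\pr$ for the projection onto $\bZ^l$. For a $\bT$-representation, $D_l$ and $e_l$ refer to its restriction to $T^l$. For a lattice $N\subset\bZ^r$ define an additive map $\pi_N\colon U(\bT)\to U(T^l)$ by $\pi_N[L]=[\pr L]$ if $L\cap\bZ^r=N$, and $\pi_N[L]=\Theta$ otherwise.

\begin{Lemma}\label{lem:proj}
Let $d\in U(T^r)$ and let $\bV$ be a $\bT$-representation. Then $\pi_N(d\star D(\bV))$ involves only lattices generated by $T^l$-weights of $\bV$. If no lattice occurring in $d$ has smaller rank than $N$, and $a$ is the coefficient of $[N]$ in $d$, then $\pi_N(d\star D(\bV))=aD_l(\bV)$.
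\end{Lemma}

\begin{proof}
Expand $D(\bV)=(-1)^{\dim\bV}\prod_i(\bI-[\bZ(\mu_i,n_i)])$, and consider a term $[N']\star\prod_{i\in I}[\bZ(\mu_i,n_i)]$ with $N'$ occurring in $d$. It is $\Theta$ or a class $[L]$ with $\pr L=\sum_{i\in I}\bZ n_i$. If the $n_i$, $i\in I$, are linearly independent, the term is nonzero and $L\cap\bZ^r=N'$. Otherwise it is zero or $\rank(L\cap\bZ^r)>\rank N'$. Both claims follow.
\end{proof}

\subsection{The degree}

For a compact Lie group $K$ we write $\deg^\nabla_K$ for the degree of equivariant gradient maps \cite{Geba,Ryb05}. It takes values in $U(K)$ and is additive, homotopy invariant and multiplicative. A self-adjoint isomorphism with negative space $\bV$ has degree $D(\bV)=\chi_K(S^\bV)$. In finite dimensions the degree is computed as follows. One perturbs the potential so that its critical orbits are nondegenerate, with Hessians positive in the directions normal to the orbit type strata. An orbit $K/H$ of Morse index $i$ then contributes $(-1)^i\chi_K(K/H^+)$.

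\begin{Remark}\label{rem:sign}
For a torus acting on $\bV$, the degree of $\nabla f$ is nonzero if and only if that of $-\nabla f$ is. Indeed, the tangent space of an orbit is a trivial representation of its isotropy group. Hence an orbit as above which contributes $(-1)^i[N]$ to the first degree contributes $(-1)^{i+\rank N}[N]\star D(\bV)$ to the second.
\end{Remark}

The next lemma is needed only for Theorem~\ref{thm:definite}. A path of functions $\varphi_s$, $s\in[0,1]$, is a \emph{link} in an open set $\Omega$ if the set $\{(v,s)\in\Omega\times[0,1]:\nabla\varphi_s(v)=0\}$ has a compact, relatively open subset which contains all its points with $s\in\{0,1\}$. Links can be concatenated.

\begin{Lemma}\label{lem:hopf}
Let $\Omega$ be an open invariant subset of a $K$-representation $\bV$, where $0\notin\Omega$ or $\bV^K\ne0$. Suppose that each orbit type stratum of $\Omega/K$ is connected. Let $\varphi_0,\varphi_1$ be invariant polynomials whose critical sets in $\Omega$ are compact and have the same degree. Then they are joined by a link in $\Omega$ which is a smooth path in a finite-dimensional space of invariant polynomials.
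\end{Lemma}

\begin{proof}
We use the Hopf theorem of Bart{\l}omiejczyk and Nowak-Przygodzki \cite[Theorem~7.1 and Main Theorem]{BNP}. It classifies equivariant gradient maps with compact zero sets in $\Omega$, up to gradient otopy, by the signed count above, taken separately on each component of each stratum of $\Omega/K$. In our case this invariant is the degree. So there is a continuous map $\Xi$ with compact zero set, defined on an open invariant subset of $\Omega\times[0,1]$, such that each $\Xi_s$ is the gradient of an invariant function, $\Xi_0=\nabla\varphi_0|_\Omega$ and $\Xi_1=\nabla\varphi_1|_\Omega$.

Take a compact invariant neighbourhood $Q$ of $\Xi^{-1}(0)$ in the domain, and $\eta>0$ with $|\Xi|\ge\eta$ on the relative boundary $\partial Q$. For each $\tau$, approximation and averaging give an invariant polynomial $P_\tau$ with $|\nabla P_\tau-\Xi_\tau|<\eta$ on the slice $Q_\tau$. We take $P_0=\varphi_0$ and $P_1=\varphi_1$. By compactness, $|\nabla P_\tau-\Xi_s|<\eta$ on $Q_s$ for $s$ near $\tau$. A finite partition of unity in $s$ gives a path from $\varphi_0$ to $\varphi_1$ with no critical points on $\partial Q$. Its critical points in $Q$ form the required set.
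\end{proof}

\subsection{Weights of eigenfunctions}

Let $\sigma_+$ be the set of positive eigenvalues of $-\Delta_M$, and let $E_\beta$ be the eigenspaces. In this subsection $M$ is \emph{normal homogeneous}: $M=G/H$, the group $G$ is connected and acts effectively, and the metric is induced by a bi-invariant metric of $G$. Every compact symmetric space is of this kind, with $G$ the identity component of its isometry group.

Let $T^l\subset G$ be a maximal torus. The metric gives a Euclidean norm $|\cdot|$ on $\bR^l\supset\bZ^l$. Let $\varrho$ be half the sum of the positive roots. Define the \emph{height} of $n\in\bZ^l$ by
\[
h(n)=\inf\{\beta\ge0:\ch_{E_\beta}(n)>0\}.
\]
Part (1) of the next lemma is the highest weight argument used in \cite{Ste1,Ste2}. Part (2) is the usual construction of a stable norm.

\begin{Lemma}\label{lem:height}
\begin{enumerate}
\item For each $\beta\in\sigma_+$ there is $\nu\ne0$ with $h(\nu)=\beta$ and $|\nu|^2\ge\beta-2|\varrho|\sqrt\beta$.
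\item There is a norm $\|\cdot\|$ on $\bR^l$ such that $|n|^2\le\|n\|^2\le h(n)<\infty$ on $\bZ^l$, and $h(n)/\|n\|^2\to1$ as $|n|\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The Laplacian is the Casimir operator. On an irreducible summand of $L^2(M,\bC)$ with highest weight $\nu$ it equals $|\nu+\varrho|^2-|\varrho|^2\ge|\nu|^2$. The weights $n$ of this summand satisfy $|n|\le|\nu|$ and $|n+\varrho|\le|\nu+\varrho|$. Hence $h(n)\ge|n|^2$, and any highest weight in $E_\beta\otimes\bC$ satisfies (1).

Let $f,f'$ be complex eigenfunctions with eigenvalues $\beta,\beta'$ and weights $n,n'$. Their product has weight $n+n'$, and it is nonzero because both are real analytic. For an orthonormal basis $(X_i)$ of the Lie algebra and $\psi\in E_\beta\otimes E_{\beta'}$, the triangle inequality gives
\[
\Bigl(\sum_i|X_i\psi|^2\Bigr)^{1/2}\le(\sqrt\beta+\sqrt{\beta'})|\psi|.
\]
Multiplication is equivariant, so $ff'$ involves only eigenvalues at most $(\sqrt\beta+\sqrt{\beta'})^2$. Thus $\sqrt h$ is subadditive, and it is even by conjugation. The weights of finite height therefore form a subgroup. It is all of $\bZ^l$, since $T^l$ acts effectively. In particular $\sqrt{h(n)}\le C|n|$.

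The limit $\|n\|=\lim_j\sqrt{h(jn)}/j=\inf_j\sqrt{h(jn)}/j$ is homogeneous and subadditive, and lies between $|n|$ and $\sqrt{h(n)}$. It extends to a norm on $\bR^l$. Finally, let $|n|\to\infty$ and $n/|n|\to\xi$ along a sequence. Choose $q\in\bZ^l$ and a positive integer $Q$ with $|\xi-q/Q|<\varepsilon$. For $j=\lfloor|n|/Q\rfloor$ we eventually have $|n-jq|\le2\varepsilon|n|$. So $\limsup\sqrt{h(n)}/|n|\le\|q/Q\|+2C\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

For $y\in(0,\infty)^k$ and a $k$-tuple $\bn=(n_1,\dots,n_k)$ of nonzero weights put
\[
\theta_y(\bn)=\prod_{i=1}^k\sum_{\beta\le y_i}\ch_{E_\beta}(n_i)-\prod_{i=1}^k\sum_{\beta<y_i}\ch_{E_\beta}(n_i)\ \ge0.
\]
If $\theta_y(\bn)\ne0$, then $h(n_i)\le y_i$ for all $i$, and some $y_i$ lies in $\sigma_+$.

\begin{Lemma}\label{lem:lattice}
Let $2\le k\le l$ and let $\cR$ be a finite union of rays in the cone $\{0<x_1\le\dots\le x_k\}$. There is $R>0$ with the following property. If $x\in\cR$, $x_1>R$, and some coordinate of $x$ lies in $\sigma_+$, then there is a lattice $L\subset\bZ^l$ with a basis $\bn=(n_1,\dots,n_k)$ such that:
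\begin{enumerate}
\item $\theta_x(\bn)>0$, and $h\ge x_1/2$ on $L\setminus\{0\}$;
\item if $y\in\cR\setminus\{x\}$ and $y_1\cdots y_k\le x_1\cdots x_k$, then $\theta_y$ vanishes on all ordered bases of $L$;
\item if $k=2$, each basis of $L$ on which $\theta_x\ne0$ has the form $(\pm n_1,\pm n_2+jn_1)$ with $j\in\bZ$, up to order when $x_1=x_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\eta\in(0,\frac12)$ so small that for $x,y\in\cR$:
\begin{enumerate}[(a)]
\item $x_j>x_i$ implies $(1-\eta)x_j>x_i$;
\item if $(1-\eta)x_i\le y_i\le(1-\eta)^{1-k}x_i$ for all $i$, then $x$ and $y$ lie on one ray.
\end{enumerate}
The coordinates of $x\in\cR$ are mutually comparable. Below, $o(1)$ refers to $x_1\to\infty$, and all estimates depend only on $M$ and $\cR$.

Let $a$ be the largest index with $x_a\in\sigma_+$. Let $\tilde n_a=\nu$ be given by Lemma~\ref{lem:height}(1) for $\beta=x_a$. For $i\ne a$ choose $\tilde n_i\in\bR^l$, in increasing order of $i$, so that
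\[
\|\tilde n_i\|=\operatorname{dist}_{\|\cdot\|}\bigl(\tilde n_i,\operatorname{span}(\tilde n_1,\dots,\tilde n_{i-1})\bigr)=\sqrt{(1-\eta/2)x_i},
\]
and so that $\tilde n_i$ lies in the Euclidean complement $\nu^\perp$ when $i<a$. This is possible by Riesz's lemma in finite dimensions, because $k\le l$. For $i=a$ the corresponding distance is at least $|\nu|=(1-o(1))\sqrt{x_a}$, while $\|\nu\|\le\sqrt{x_a}$. Estimating the coefficients one at a time, starting from the last, we get
\begin{equation}\label{eq:unif}
\Bigl|\sum_ij_i\tilde n_i\Bigr|\ge c\sqrt{x_1}\max_i|j_i|
\end{equation}
with a constant $c>0$.

Let $n_i\in\bZ^l$ be a point nearest to $\tilde n_i$, so that $n_a=\nu$. For integers $j_i$, not all zero, put $n=\sum j_in_i$ and $\tilde n=\sum j_i\tilde n_i$. By \eqref{eq:unif}, $|n-\tilde n|=o(1)|\tilde n|$ uniformly in the $j_i$. So the $n_i$ are a basis of a lattice $L$. Let $i(n)$ be the last index with $j_i\ne0$. We claim that for large $x_1$
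\begin{equation}\label{eq:flag}
h(n)\ge(1-\eta)x_{i(n)},\qquad\text{and}\qquad h(n)>x_a\quad\text{if }i(n)\ge a\text{ and }n\ne\pm\nu.
\end{equation}
The first inequality follows from $h(n)\ge\|n\|^2=(1+o(1))\|\tilde n\|^2$ and the choice of the distances. If $i(n)>a$, then $x_{i(n)}>x_a$ by the choice of $a$, and the second inequality follows from (a). If $i(n)=a$ and $n\ne\pm\nu$, then orthogonality and \eqref{eq:unif} give
\[
|\tilde n|^2=j_a^2|\nu|^2+\Bigl|\sum_{i<a}j_i\tilde n_i\Bigr|^2\ge(1+c')x_a
\]
with a constant $c'>0$. Hence $h(n)\ge|n|^2>x_a$, and \eqref{eq:flag} is proved.

By Lemma~\ref{lem:height}(2), $h(n_i)=(1+o(1))(1-\eta/2)x_i<x_i$ for $i\ne a$. Also $h(n_a)=x_a$. Together with \eqref{eq:flag} this gives (1).

Suppose that $\theta_y(\bn')\ne0$ for some $y\in\cR$ and some basis $\bn'$ of $L$. Among the independent vectors $n'_1,\dots,n'_i$ there is a vector $n$ with $i(n)\ge i$, and its height is at most $y_i$. Therefore $y_i\ge(1-\eta)x_i$ for all $i$, and $y_a\ge x_a$. If also $y_1\cdots y_k\le x_1\cdots x_k$, then (b) puts $y$ on the ray of $x$, and so $y=x$. This proves (2).

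Let $k=2$. If $x_1<x_2$, then by \eqref{eq:flag} and (a) all vectors of $L$ of height at most $x_1$ lie in $\bZ n_1$. If $x_1=x_2$, then $a=2$, and they lie in $\bZ n_1\cup\{\pm n_2\}$. This gives (3).
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Setting and assumptions}

We use the assumptions of \cite{Ste2}.
\begin{enumerate}
\item[(B1)] $M$ is a compact connected Riemannian manifold of positive dimension, and an infinite compact Lie group $G$ acts on it by isometries.
\item[(B2)] A torus $T^r$ acts orthogonally on $\bR^p$.
\item[(B3)] $F\in C^2(\bR^p\times\bR)$ is $T^r$-invariant in $u$, and $|\nabla_u^2F(u,\lambda)|\le C(1+|u|^{s-1})$, where $s\ge1$ and $(\dim M-2)s<\dim M+2$.
\item[(B4)] $\nabla_uF(0,\lambda)=0$ for all $\lambda$.
\item[(B5)] $\nabla_u^2F(0,\lambda)=\lambda A$ for a symmetric matrix $A$.
\item[(B6)] There is a ball about $0\in\bR^p$ in which, for each $\lambda\ne0$, the map $\nabla_uF(\cdot,\lambda)$ vanishes only at $0$ and has nonzero $T^r$-equivariant gradient degree.
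\end{enumerate}
The constant in (B3) is understood to be locally uniform in $\lambda$, as (B5) requires when $A\ne0$. Let $d_\pm\in U(T^r)$ be the local degree of $-\nabla_uF(\cdot,\lambda)$ at $0$ for $\pm\lambda>0$. By Remark~\ref{rem:sign}, $d_\pm\ne\Theta$.

Weak solutions of \eqref{eq:sys} are the critical points of
\[
\Phi(u,\lambda)=\int_M\bigl(\tfrac12|\nabla u|^2-F(u,\lambda)\bigr),\qquad u\in\bH=H^1(M,\bR^p).
\]
This functional is invariant under $\bT=T^r\times T^l$, where $T^l$ is a maximal torus of $G$. Its gradient is a completely continuous perturbation of the identity, and $\nabla^2_u\Phi$ is continuous. Let $\cN$ be the set of solutions $(u,\lambda)$ with $u\ne0$. Let $\cC(\lambda_0)$ be the component of $(0,\lambda_0)$ in $\overline\cN\cup\{(0,\lambda_0)\}$. We call $(0,\lambda_0)$ a \emph{global bifurcation point} if $\cC(\lambda_0)$ is unbounded in $\bH\times\bR$ or contains another trivial solution.

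For $\alpha\in\bR$ put $\bV_A(\alpha)=\ker(A-\alpha)$, $m(\alpha)=\dim\bV_A(\alpha)$ and $\ch_\alpha=\ch_{\bV_A(\alpha)}$. The set of levels
\[
\Lambda=\{\beta/\alpha:\beta\in\sigma_+,\ \alpha\in\sigma(A)\setminus\{0\}\}
\]
is closed and discrete, and does not contain $0$. On $\bV_A(\alpha)\otimes E_\beta$ the Hessian $\nabla_u^2\Phi(0,\lambda)$ equals $(\beta-\lambda\alpha)/(1+\beta)$. Put
\[
\cV(\lambda)=\bigoplus_{0<\beta=\lambda\alpha}\bV_A(\alpha)\otimes E_\beta,\qquad
\cW(\lambda)=\bigoplus_{0<\beta<\lambda\alpha}\bV_A(\alpha)\otimes E_\beta,
\]
and $\oW(\lambda)=\cW(\lambda)\oplus\cV(\lambda)$.

\subsection{Global bifurcations and symmetry breaking}

\begin{Lemma}\label{lem:local}
Assume \textup{(B1)--(B6)}, and let $\lambda_0\notin\Lambda$ with $\pm\lambda_0>0$. Then $(0,\lambda_0)\notin\overline\cN$, and the local degree of $\nabla_u\Phi(\cdot,\lambda_0)$ at $0$ is $d_\pm\star D(\cW(\lambda_0))$.
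\end{Lemma}

\begin{proof}
Write $u=v+w$, where $v$ is constant and $w=Pu$ has mean zero. The gradient $\nabla_u\Phi(v,\lambda)=-\nabla_uF(v,\lambda)$ is a constant function. Therefore, as $(v,w,\lambda)\to(0,0,\lambda_0)$,
\begin{equation}\label{eq:split}
P\nabla_u\Phi(v+w,\lambda)=\int_0^1P\nabla_u^2\Phi(v+tw,\lambda)w\,dt=\cL w+o(\|w\|_\bH).
\end{equation}
Here $\cL$ is the restriction of $\nabla_u^2\Phi(0,\lambda_0)$ to $P\bH$, and it is invertible. So all solutions near $(0,\lambda_0)$ are constant, and they vanish by (B6). The same argument applies along the linear homotopy from $\Phi(v+w,\lambda_0)$ to $\Phi(v,\lambda_0)+\frac12\langle\cL w,w\rangle_\bH$. The product formula gives the degree.
\end{proof}

Hence the jump $\bif(\lambda)\in U(\bT)$ of the local degree is defined at each $\lambda\in\Lambda\cup\{0\}$, and
\begin{equation}\label{eq:bif}
\bif(\lambda)=\pm d_\pm\star\bigl(D(\oW(\lambda))-D(\cW(\lambda))\bigr)\ \text{ for }\pm\lambda>0,\qquad\bif(0)=d_+-d_-.
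\end{equation}
The equivariant Rabinowitz alternative \cite[Theorem~4.9]{Ryb05} states the following. If $\bif(\lambda_0)\ne\Theta$, then $(0,\lambda_0)$ is a global bifurcation point. If in addition $\cC(\lambda_0)$ is bounded, then $S=\{\lambda:(0,\lambda)\in\cC(\lambda_0)\}$ is finite and
\begin{equation}\label{eq:sum}
\sum_{\lambda\in S}\bif(\lambda)=\Theta.
\end{equation}

\begin{Theorem}\label{thm:global}
Assume \textup{(B1)--(B6)} and let $\lambda_0\in\Lambda$.
\begin{enumerate}
\item If $T^l$ acts nontrivially on $\cV(\lambda_0)$, or if $\dim\cV(\lambda_0)$ is odd, then $\bif(\lambda_0)\ne\Theta$ and $(0,\lambda_0)$ is a global bifurcation point.
\item If $\cV(\lambda_0)^G=0$, then no nontrivial solution near $(0,\lambda_0)$ is $G$-invariant.
\item If $d_+\ne d_-$, in particular if $\det A\ne0$ and $p$ is odd, then $\cC(0)$ is unbounded.
\end{enumerate}
\end{Theorem}

\begin{proof}
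(1) Let $\pm\lambda_0>0$. Let $N$ be a lattice of least rank occurring in $d_\pm$, with coefficient $a\ne0$. By Lemma~\ref{lem:proj},
\[
\pi_N\bif(\lambda_0)=\pm aD_l(\cW(\lambda_0))\star\bigl(D_l(\cV(\lambda_0))-\bI\bigr).
\]
This is nonzero by \eqref{eq:D}.

(2) Apply \eqref{eq:split} in $\bH^G$, where $\cL$ is invertible.

(3) Apply the alternative to $-\nabla_uF$ on $\bR^p\times\bR$. By (B6), the resulting continuum of constant solutions cannot meet the trivial branch again. If $\det A\ne0$, the coefficients of $\bI$ in $d_+$ and $d_-$ have product $(-1)^p$.
\end{proof}

\subsection{Elliptic systems on a homogeneous space}

Suppose that $G$ is connected and acts transitively. Then $E_\beta^G=0$ for $\beta>0$, so $T^l$ acts nontrivially on $E_\beta$. Thus parts (1) and (2) of Theorem~\ref{thm:global} apply at every level. We rewrite \eqref{eq:sum} by summing by parts.

\begin{Lemma}\label{lem:abel}
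Let $S\subset\Lambda\cup\{0\}$ be a finite set satisfying \eqref{eq:sum}. Let $N$ have least rank among the lattices occurring in $d_+$ or $d_-$, where $d_-$ may be ignored if there are no negative levels. Let $a_\pm$ be the coefficient of $[N]$ in $d_\pm$. There is a finitely supported function $c\colon\Lambda\to\bZ$ such that:
\begin{enumerate}
\item $c(\lambda)$ is odd exactly when $\lambda\in S$;
\item $c$ has equal values at consecutive levels of one sign which both lie in $S$;
\item with $b(\lambda)=\pm a_\pm c(\lambda)$ for $\pm\lambda>0$, we have for all $k\ge1$
\begin{equation}\label{eq:moments}
\sum_{\lambda\in\Lambda}b(\lambda)\bigl(e_l(\oW(\lambda))^k-e_l(\cW(\lambda))^k\bigr)=\Theta.
\end{equation}
\end{enumerate}
If $\det A\ne0$, then $|a_\pm|=1$, and \eqref{eq:moments} also holds with $e$ in place of $e_l$, modulo the ideal $\cI\subset U(\bT)$ spanned by the $[L]$ with $L\cap\bZ^r\ne0$.
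\end{Lemma}

\begin{proof}
Let $\lambda_1<\lambda_2<\cdots$ be the positive levels. Put $W_0=0$ and $W_i=\oW(\lambda_i)=\cW(\lambda_{i+1})$. Let $\epsilon_i=(-1)^{\dim W_i}$ and $z_i=\exp(-e_l(W_i))$. Let $s_i=1$ if $\lambda_i\in S$, and $s_i=0$ otherwise. Define
\[
c(\lambda_j)=s_j\epsilon_j+\sum_{i>j}s_i(\epsilon_i-\epsilon_{i-1}).
\]
Then (1) is clear, and (2) follows from $c(\lambda_j)-c(\lambda_{j+1})=\epsilon_j(s_j-s_{j+1})$. Writing $z_i=\bI+\sum_{j\le i}(z_j-z_{j-1})$, we get
\[
\sum_is_i\bigl(D_l(W_i)-D_l(W_{i-1})\bigr)\equiv\sum_jc(\lambda_j)(z_j-z_{j-1})\pmod{\bZ\bI}.
\]
Treat the negative levels in the same way, ordered by modulus. Now apply $\pi_N$ to \eqref{eq:sum}, using \eqref{eq:bif} and Lemma~\ref{lem:proj}. Since $\pi_N\bif(0)\in\bZ\bI$, the part of rank $k$ gives \eqref{eq:moments}.

If $\det A\ne0$, then $d_\pm$ are degrees of isomorphisms. So $N=0$, $|a_\pm|=1$ and $d_\pm\equiv a_\pm\bI$ modulo $\cI$. The same computation then applies in the graded ring $U(\bT)/\cI$.
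\end{proof}

The case $k=1$ already gives two results. Let $\pi$ be a nontrivial irreducible complex representation of $G$ which occurs in $L^2(M,\bC)$. Let $\Lambda_\pi$ be the set of levels at which $\pi$ occurs in $\cV(\lambda)\otimes\bC$. It is finite by Frobenius reciprocity.

\begin{Theorem}\label{thm:window}
Assume \textup{(B1)--(B6)}. Let $G$ be connected and act transitively, and let $A\ne0$ be positive semidefinite. Then each interval $[\min\Lambda_\pi,\max\Lambda_\pi]$ contains a level $\lambda_0$ such that $\cC(\lambda_0)$ is unbounded. In particular, there are infinitely many such levels.
\end{Theorem}

\begin{proof}
Suppose that all levels in the interval have bounded continua. Let $S$ be the set of parameters of the trivial solutions on the union of these continua. It satisfies \eqref{eq:sum}. Apply Lemma~\ref{lem:abel} with $a_+\ne0$. The function $c$ is an odd constant on $\Lambda_\pi$. So $\pi$ has nonzero multiplicity in the virtual $G$-representation $\sum c(\lambda)\cV(\lambda)\otimes\bC$. But by \eqref{eq:moments} with $k=1$, its character is constant on $T^l$, and hence on $G$. This is a contradiction. The last claim holds because $\min\Lambda_\pi$ is unbounded as $\pi$ varies.
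\end{proof}

\begin{Theorem}\label{thm:indep}
Assume \textup{(B1)--(B6)}. Let $M$ be normal homogeneous, let $\det A\ne0$, and let the functions $\ch_\alpha$, $\alpha\in\sigma(A)$, be linearly independent. Then $\cC(\lambda_0)$ is unbounded for every $\lambda_0\in\Lambda$.
\end{Theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:abel} gives a function $b\ne0$. Take the largest $\beta\in\sigma_+$ for which some $b(\beta/\alpha)$, $\alpha\in\sigma(A)$, is nonzero, and take $\nu$ with $h(\nu)=\beta$. In the identity modulo $\cI$ with $k=1$, the coefficient of $[\bZ(\mu,\nu)]$ is $\ch_{E_\beta}(\nu)\sum_\alpha b(\beta/\alpha)\ch_\alpha(\mu)$. It cannot vanish for all $\mu\in\bZ^r$.
\end{proof}

\subsection{Elliptic systems on a symmetric space}

\begin{Definition}
The matrix $A$ is \emph{balanced} if there is $\kappa>0$ such that $m(-\alpha)=m(\kappa\alpha)$ for all $\alpha>0$. It is \emph{$T^r$-balanced} if moreover $\bV_A(-\alpha)$ and $\bV_A(\kappa\alpha)$ are equivalent $T^r$-representations for all $\alpha>0$.
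\end{Definition}

\begin{Theorem}\label{thm:main}
Let $M=G/H$ be a compact symmetric space or, more generally, a normal homogeneous space, and let $l=\rank G$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $l\ge2$ and $A$ is semidefinite;
\item $l\ge3$ and $A$ is not balanced;
\item $l\ge3$, $\det A\ne0$ and $A$ is not $T^r$-balanced.
\end{enumerate}
Then there is $\lambda^*$, depending only on $M$ and $A$, such that for every $F$ satisfying \textup{(B1)--(B6)} and every $\lambda_0\in\Lambda$ with $|\lambda_0|>\lambda^*$, the continuum $\cC(\lambda_0)$ is unbounded.
\end{Theorem}

\begin{proof}
Let $\lambda_0\in\Lambda$ and suppose that $\cC(\lambda_0)$ is bounded. Take $S$ from \eqref{eq:sum}, and $a_\pm$, $c$, $b$ from Lemma~\ref{lem:abel}. We bound $S$ in terms of $M$ and $A$.

\emph{Step 1: separating the terms.} Let $k\in\{2,3\}$ with $k\le l$. For $y\in(0,\infty)^k$ put
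\[
\gamma_k(y)=\sum_{\lambda\in\Lambda}b(\lambda)\,m(y_1/\lambda)\cdots m(y_k/\lambda).
\]
This function is symmetric and finitely supported. The points of its support with nondecreasing coordinates lie in a finite union of rays $\cR$, determined by $\sigma(A)$.

A $T^l$-weight $n\ne0$ has multiplicity $\sum_{t>0}m(t/\lambda)\sum_{\beta<t}\ch_{E_\beta}(n)$ in $\cW(\lambda)$. For $\oW(\lambda)$ the inner sum runs over $\beta\le t$. So for a lattice $L$ of rank $k$, the coefficient of $[L]$ in \eqref{eq:moments} gives
\begin{equation}\label{eq:coef}
\sum_y\gamma_k(y)\sum_{\bn'}\theta_y(\bn')=0,
\end{equation}
where $\bn'$ runs over the ordered bases of $L$. The inner sum is symmetric in $y$, and vanishes unless $y$ has a coordinate in $\sigma_+$.

Consider the points of $\cR$ which have a coordinate in $\sigma_+$ and at which $\gamma_k\ne0$. If there are any, choose one, $x$, with the largest product of coordinates. Suppose that $x_1>R$, and take $L$ from Lemma~\ref{lem:lattice}. Only the permutations of $x$ contribute to \eqref{eq:coef}. They give a positive multiple of $\gamma_k(x)$, which is a contradiction. So $x_1\le R$, and this bounds all the points under consideration. Hence there is $R'$, depending only on $M$ and $A$, such that
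\begin{equation}\label{eq:gamma}
\gamma_k(\beta,y_2,\dots,y_k)=0\quad\text{for }\beta\in\sigma_+,\ \beta>R',\ y_2,\dots,y_k>0.
\end{equation}

\emph{Step 2: a functional equation.} Fix $\beta\in\sigma_+$ with $\beta>R'$. For $s\in\bR$ put
\[
X_\pm(s)=\sum_{\pm\lambda>0}b(\lambda)m(\beta/\lambda)|\lambda|^s,\qquad Z_\pm(s)=\sum_{\pm\alpha>0}m(\alpha)|\alpha|^s.
\]
Multiply \eqref{eq:gamma} by $y_2^s$, or by $y_2^sy_3^t$, and sum over these variables. We obtain
\begin{align}
X_+(s)Z_+(s)+X_-(s)Z_-(s)&=0,\label{eq:two}\\
X_+(s+t)Z_+(s)Z_+(t)+X_-(s+t)Z_-(s)Z_-(t)&=0\qquad\text{if }l\ge3.\label{eq:three}
\end{align}
We claim that $X_+\equiv X_-\equiv0$, after enlarging $R'$ in case (iii). Suppose not. If $X_\pm\not\equiv0$, then $Z_\pm>0$. So by \eqref{eq:two} neither $X_+$ nor $X_-$ vanishes identically, and $A$ is indefinite. This settles case (i).

For $l\ge3$ put $Q=Z_+/Z_->0$. Then $X_-=-QX_+$, and \eqref{eq:three} becomes
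\[
X_+(s+t)\bigl(Q(s)Q(t)-Q(s+t)\bigr)=0.
\]
The zeros of $X_+$ are isolated and $Q$ is continuous. Hence $Q(s)=\kappa^s$ for some $\kappa>0$. Distinct exponentials are linearly independent, so $Z_+(s)=\kappa^sZ_-(s)$ means that $A$ is balanced. This settles case (ii). For case (iii) we retain the identity $X_-(s)=-\kappa^sX_+(s)$.

\emph{Step 3: the system symmetry.} Let $\det A\ne0$. For $y\in(0,\infty)^2$ and $\mu,\mu'\in\bZ^r$ put
\[
\Gamma_y(\mu,\mu')=\sum_{\lambda\in\Lambda}b(\lambda)\ch_{y_1/\lambda}(\mu)\ch_{y_2/\lambda}(\mu').
\]
This function is finitely supported and even in each of $\mu,\mu'$. It is unchanged when both $y_1,y_2$ and $\mu,\mu'$ are interchanged. Let $L\subset\bZ^l$ have rank two, and let $\phi\colon L\to\bZ^r$ be a homomorphism. The graph of $\phi$ meets $\bZ^r$ trivially. Its coefficient in the identity modulo $\cI$ with $k=2$ gives
\[
\sum_y\sum_{\bn'}\theta_y(\bn')\,\Gamma_y(\phi n'_1,\phi n'_2)=0.
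\]
Choose $x$ as in Step 1, with $\Gamma_x\ne0$ in place of $\gamma_k(x)\ne0$, and suppose that $x_1>R$. By Lemma~\ref{lem:lattice}, including part (3), the last identity becomes
\[
\sum_{j\in\bZ}\vartheta_j\,\Gamma_x(\mu,\mu'+j\mu)=0\qquad\text{for all }\mu,\mu'\in\bZ^r.
\]
Here $\mu=\phi n_1$ and $\mu'=\phi n_2$. The numbers $\vartheta_j\ge0$ vanish for almost all $j$, and $\vartheta_0>0$. For $\mu=0$ we get $\Gamma_x(0,\cdot)=0$. For $\mu\ne0$ we restrict to the sets $\mu'+\bZ\mu$. A convolution of two nonzero finitely supported sequences is nonzero, so again $\Gamma_x(\mu,\cdot)=0$. This contradicts the choice of $x$.

Thus, after enlarging $R'$, we have $\Gamma_{(\beta,y_2)}=0$ for all $y_2>0$. Sum over $\mu$, multiply by $y_2^s$, and sum over $y_2$. This gives
\[
X_+(s)\sum_{\alpha>0}\alpha^s\ch_\alpha+X_-(s)\sum_{\alpha>0}\alpha^s\ch_{-\alpha}=0.
\]
Since $X_-(s)=-\kappa^sX_+(s)\not\equiv0$, we get $\ch_{\kappa\alpha}=\ch_{-\alpha}$ for all $\alpha>0$. So $A$ is $T^r$-balanced, and the claim holds in case (iii) as well.

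\emph{Step 4: conclusion.} By the claim, $b(\beta/\alpha)=0$ for all $\beta\in\sigma_+$ with $\beta>R'$ and all nonzero $\alpha\in\sigma(A)$. So $b(\lambda)=0$ for $|\lambda|>\lambda'$, where $\lambda'$ depends only on $M$ and $A$. If $a_+a_-\ne0$, Lemma~\ref{lem:abel}(1) gives $S\subset[-\lambda',\lambda']$.

Otherwise we are in case (i) or (ii), and by symmetry we may assume that $a_+\ne0=a_-$. Then $S\subset(-\infty,\lambda']$. Let $N'$ have least rank in $d_-$, with coefficient $a'\ne0$, and apply $\pi_{N'}$ to \eqref{eq:sum}. By Lemma~\ref{lem:proj}, the nonnegative elements of $S$ contribute only lattices generated by weights of height at most $\lambda'|A|$. By Lemma~\ref{lem:lattice}(1), none of these is the lattice of Step 1 once $R>2\lambda'|A|$. So Step 1 and \eqref{eq:two} hold, with a larger $R'$, for the function $b$ equal to $-a'c$ on the negative levels and to $0$ on the positive ones. Now $X_+\equiv0$, and hence $X_-\equiv0$. This bounds $S$ from below.
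\end{proof}

\subsection{Bounded continua}

Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

\begin{Theorem}\label{thm:balanced}
Assume \textup{(B1)} and \textup{(B2)}. Let $A\ne0$ be a symmetric matrix which commutes with $T^r$ and is $T^r$-balanced. Then there is a smooth $F$ satisfying \textup{(B3)--(B6)} for which $\cC(\lambda_0)$ is bounded for every $\lambda_0\in\bR$.
\end{Theorem}

\begin{proof}
First let $\det A\ne0$. We may write $\bR^p=Y\oplus Y$ and $A=\kappa A'\oplus(-A')$, where $A'$ is equivariant and positive definite. Choose positive numbers $\tau_j\notin\Lambda$, $j\ge1$, increasing to infinity, and put $I_j=[-\kappa\tau_j,\tau_j]$. At the two ends of $I_j$ the matrix $\lambda A$ equals
\[
(-\kappa^2\tau_jA')\oplus\kappa\tau_jA'\qquad\text{and}\qquad\kappa\tau_jA'\oplus(-\tau_jA').
\]
We join these by rescaling the negative block and then rotating $Y\oplus Y$ through a right angle. This gives a smooth family of equivariant symmetric matrices $B_j(\lambda)$, equal to $\lambda A$ outside the interior of $I_j$. For $\lambda\in I_j$ their spectra avoid $\sigma_+\cup\{0\}$. Also $|B_j(\lambda)|\le C(|\lambda|+\tau_j)$. Put $B_0(\lambda)=\lambda A$ and
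\[
F_j(u,\lambda)=\frac\lambda2Au\cdot u+\frac12\sum_{i=1}^j\zeta(|u|/\rho_i)\bigl(B_i(\lambda)-B_{i-1}(\lambda)\bigr)u\cdot u.
\]
The radii are chosen inductively, starting from $\rho_1=e^{\tau_1}$. The difference $\nabla_uF_j-B_j(\lambda)u$ is bounded. By elliptic estimates there is $R_j$ such that all solutions for $F_j$ with $\lambda\in I_j$ satisfy $\|u\|_\infty<R_j$. Take $\rho_{j+1}>\max(2\rho_j,R_j,e^{\tau_{j+1}})$.

The limit $F=\lim F_j$ is smooth and equals $\frac\lambda2Au\cdot u$ for $|u|\le1$. It satisfies $|\nabla_u^2F|\le C(1+|\lambda|+\log(1+|u|))$. So (B3)--(B6) hold.

A solution for $F$ with $\lambda\in I_j$ and $\|u\|_\infty\le R_j$ is a solution for $F_j$, and so $\|u\|_\infty<R_j$. If moreover $\lambda\in\partial I_j$, then $F_j(\cdot,\lambda)$ is quadratic and $\lambda\notin\Lambda$. In that case $u=0$, and $(0,\lambda)\notin\overline\cN$ by Lemma~\ref{lem:local}. By elliptic regularity, $\|u\|_\infty$ is continuous on the solution set. So for $\lambda_0$ in the interior of $I_j$, the continuum $\cC(\lambda_0)$ stays in $\{\|u\|_\infty<R_j\}\times I_j$. It is therefore bounded in $\bH\times\bR$.

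If $A$ is singular, do this on $(\ker A)^\perp$ and subtract $(1+|u''|^4)^{1/2}$, where $u''$ is the component in $\ker A$. The assumptions still hold. Testing the equation with $u''$ shows that $u''=0$ for every solution.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:balanced} give the following characterization.

\begin{Corollary}\label{cor:iff}
Let $M$ be as in Theorem~\ref{thm:main}, with $l\ge3$. Let $A\ne0$ be a symmetric matrix commuting with $T^r$. Suppose that $\det A\ne0$ or that $T^r$ acts trivially. With $F$ ranging over the potentials which satisfy \textup{(B3)--(B6)}, the following are equivalent:
\begin{enumerate}
\item for every $F$, all but finitely many levels give unbounded continua;
\item for every $F$, some level gives an unbounded continuum;
\item $A$ is not $T^r$-balanced.
\end{enumerate}
\end{Corollary}

Finally, the exceptional set in Theorem~\ref{thm:main} need not be empty. In the next theorem $M'$ may be a small round sphere of any dimension, so $l$ may be arbitrarily large.

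\begin{Theorem}\label{thm:definite}
Let $M=S^2\times M'$, where $S^2$ is the unit sphere and $M'$ is a point or a closed connected manifold whose positive eigenvalues exceed $6$. There are $p$, a positive definite $A$, and a smooth $F$ satisfying \textup{(B3)--(B6)} with trivial $T^r$-action, such that $\cC(\lambda_0)$ is bounded for some $\lambda_0\in\Lambda$.
\end{Theorem}

\begin{proof}
We construct a bounded continuum in a finite-dimensional model and then transfer it to \eqref{eq:sys}. The eigenspaces for $\beta=2$ and $\beta=6$ are the spaces $\cH_1$ of linear forms and $\cH_2$ of traceless quadratic forms on $S^2$. The $O(3)$-representation $\bV=\cH_1^2\oplus\cH_2\oplus\cH_1^2$ consists of maps $v=(v_1,v_2,v_3)\colon M\to\bR^2\times\bR\times\bR^2$. We also view $v$ as four vectors $a_1,\dots,a_4\in\bR^3$ and a traceless symmetric matrix $B$. Put $\Omega=\{v:(v_1,v_3)\ne0\}$. For a function $f$ on the target space, let $\bar f(v)$ be the mean of $f\circ v$ over $M$.

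\emph{Step 1: the model.} For $u=(u_1,u_2,u_3)\in\bR^2\times\bR\times\bR^2$ let
\[
q_t(u)=-(t+1)|u_1|^2-3tu_2^2-(t-1)|u_3|^2.
\]
Put $g_t=q_t+|u_1|^4$ for $t\le-\frac12$, and $g_t=q_t-|u_3|^4$ for $t\ge\frac12$. In the first range the critical points of $\bar g_t$ satisfy $v_2=0$, $v_3=0$ and $(t+1)\int|v_1|^2=2\int|v_1|^4$. In the second they satisfy $v_1=0$, $v_2=0$ and $(1-t)\int|v_3|^2=2\int|v_3|^4$. So the nonzero critical points lie in $\Omega$, and together with $(0,\pm1)$ they form a compact subset of $\bV\times\bR$.

Write $g_\pm=g_{\pm1/2}$, $D_1=D(\cH_1^2)$ and $D_2=D(\cH_2)$. Comparing a large ball with a small one, we find that the degrees of $\nabla\bar g_-$ and $\nabla\bar g_+$ in $\Omega$ are $\bI-D_1$ and $D_1^2\star D_2-D_1\star D_2$. Their difference in $U(O(3))$ is
\[
(\bI-D_1)\star(\bI+D_1\star D_2).
\]
The first factor is the equivariant Euler characteristic of the unit sphere of $\cH_1^2$. The Gram matrix identifies the orbit space of this sphere with a closed disc. The boundary circle has isotropy $O(2)$, and the interior has isotropy $\Sigma$, generated by a reflection. Hence $\bI-D_1=\chi_{O(3)}(O(3)/\Sigma^+)$. Multiplication by this class is restriction to $\Sigma$ followed by induction. On $\Sigma$, the space $\cH_1^2\oplus\cH_2$ is the sum of seven trivial and four sign representations. Since $\chi(\bR P^3)=0$, the element $D_1\star D_2$ restricts to $-\bI$. So the two degrees are equal.

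Next we check that the strata of $\Omega/O(3)$ are connected. Let $Y\ne0$ be the smallest $B$-invariant subspace containing the $a_i$. The isotropy group of $v$ is the centralizer of $B|_{Y^\perp}$ in $O(Y^\perp)$. If $\dim Y$ is $3$ or $2$, this group is trivial or $\Sigma$, respectively. For fixed $Y$, the points at which the $a_i$ span $Y$ are then dense and form a connected set, because $\dim Y<4$. If $\dim Y=1$, we may take $a_i=t_ie_3$ with $(t_i)\in\bR^4\setminus\{0\}$, and $B=\diag(b_1,b_2,-b_1-b_2)$. The two strata are given by $b_1=b_2$ and by $b_1>b_2$, and both are connected. Lemma~\ref{lem:hopf} now gives a link $\varphi_s$ in $\Omega$ from $\bar g_-$ to $\bar g_+$.

\emph{Step 2: local potentials.} The invariant polynomials on $\bV$ are generated by $\operatorname{tr}B^j$ and $a_i\cdot B^ja_{i'}$; see \cite{Pro}. By Wick's formula, the means over $S^2$ of $(x\cdot Bx)^j$ and $(a_i\cdot x)(a_{i'}\cdot x)(x\cdot Bx)^j$ are positive multiples of these generators, up to products of generators of lower degree. So these means also generate the invariants. Hence there are a polynomial map $P\colon\bR^5\to\bR^n$, with $n$ even, and a smooth path of polynomials $\Psi_s$, with $\Psi_0=\Psi_1=0$, such that
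\[
\varphi_s=(1-s)\bar g_-+s\bar g_++\Psi_s\circ\bar P.
\]

We introduce Lagrange multipliers. Let $p=5+2n$, and denote the new variables by $\xi=(y,z)\in\bR^n\times\bR^n$. Let $\bK=\bV\times\bR^{2n}\subset\bH$, where $\xi$ is a constant function. The gradients of $-\frac12|\xi|^2$ and $-y\cdot z$ both have Brouwer degree $1$. By Lemma~\ref{lem:hopf} for the trivial group, these functions are joined by a link $\psi_s$. Consider the paths of polynomials on $\bR^p$
\begin{gather*}
g_\pm(u)+\psi_s(\xi),\qquad g_\pm(u)+z\cdot(sP(u)-y),\\
(1-s)g_-(u)+sg_+(u)+\Psi_s(y)+z\cdot(P(u)-y).
\end{gather*}
Their means are links in $\Omega\times\bR^{2n}$. For the first path this is clear. For the second, the critical points are given by $z=0$, $y=s\bar P(v)$ and $\nabla\bar g_\pm(v)=0$. For the third, they are given by $y=\bar P(v)$, $z=\nabla\Psi_s(y)$ and $\nabla\varphi_s(v)=0$.

Concatenating these five paths, we get a path $f_t$, $|t|\le\frac12$, from $g_--\frac12|\xi|^2$ to $g_+-\frac12|\xi|^2$, whose mean is a link. We subtract constants so that $f_t(0)=0$. For $|t|\ge\frac12$ put $f_t=g_t-\frac12|\xi|^2$.

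\emph{Step 3: an isolating set.} Let $\cK\subset\bK\times\bR$ consist of the compact set of this link, the nonzero critical points with $|t|\ge\frac12$, and the points $(0,\pm1)$. It is compact, and it contains every nonzero critical point of $\bar f_t$ in some neighbourhood of it. Let $\cU$ be a sufficiently small open neighbourhood of $\cK$. Then $v\ne0$ on $\overline\cU\cap\{|t|\le\frac34\}$. The only critical points on $\partial\cU$ are points $(0,t)$ with $|t|>\frac34$ and $t\ne\pm1$, and these are nondegenerate. So for some $c>0$
\begin{equation}\label{eq:isol}
|\nabla\bar f_t(U)|\ge c\|U\|_\bH\qquad\text{for }(U,t)\in\partial\cU.
\end{equation}

We now modify $r_t=f_t-q_t+\frac12|\xi|^2$, keeping \eqref{eq:isol} with a smaller $c$. First multiply $r_t$ by $\zeta(|(u,\xi)|/\rho)$, with $\rho$ small. For $|t|\ge\frac12$ the function $r_t$ is quartic, so $\nabla\bar f_t(U)$ changes by $O(\rho^2)\|U\|_\bH$. For $|t|\le\frac12$ it changes by at most a constant times the measure of $\{x\in M:|v(x)|\le2\rho\}$. This measure tends to zero with $\rho$, uniformly on compact subsets of $\bV\setminus\{0\}$. Next mollify $r_t$ slightly in $t$, which changes nothing for $|t|\ge\frac34$. Finally, cut it off outside a large ball of $\bR^p\times\bR$. Thus we may assume that $r\in C_c^\infty((\bR^p\setminus\{0\})\times\bR)$ and that \eqref{eq:isol} holds.

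\emph{Step 4: the system.} Put
\[
A_0=\diag(2,2,6,2,2,0,\dots,0),\qquad A_1=\diag(2,2,0,-2,-2,1,\dots,1).
\]
Then $\ker(-\Delta_M-A_0)=\bK$, and $q_t-\frac12|\xi|^2$ has Hessian $-(tA_0+A_1)$. For small $\varepsilon>0$ the matrix $A=A_0+\varepsilon A_1$ is positive definite. For $w\in\bR^p$ and $\lambda=1+\varepsilon t$ define
\[
F(w,\lambda)=\frac\lambda2Aw\cdot w-\varepsilon r_t(w).
\]
It satisfies (B3)--(B6), and \eqref{eq:sys} becomes
\[
(-\Delta_M-A_0)w=-\varepsilon\nabla f_t(w)+\varepsilon^2tA_1w.
\]
Write a solution as $w=U+W$, with $U\in\bK$ and $W\perp\bK$, and let $(U,t)\in\overline\cU$. The maps $\nabla f_t$ vanish at $0$ and are uniformly Lipschitz for bounded $t$. Projecting the equation onto $\bK^\perp$ and then onto $\bK$, we get for small $\varepsilon$
\[
\|W\|_\bH\le C\varepsilon\|U\|_\bH,\qquad|\nabla\bar f_t(U)|\le C\varepsilon\|U\|_\bH.
\]
By \eqref{eq:isol}, a solution with $(U,t)\in\partial\cU$ is trivial. The levels near $\lambda=1$ correspond to $t=-1/(1+\varepsilon)$, $t=0$ and $t=1/(1-\varepsilon)$. For small $\varepsilon$ none of the corresponding points $(0,t)$ lies on $\partial\cU$. By Lemma~\ref{lem:local}, no point of $\overline\cN$ has $(U,t)\in\partial\cU$.

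The level $\lambda_0=1/(1+\varepsilon)$ has $(0,t)\in\cU$. Hence $(U,t)\in\cU$ along all of $\cC(\lambda_0)$, and this continuum is bounded.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:global}(1) contains \cite[Theorems~3.5 and~3.7]{Ste2}. It also shows that in the local--global alternative \cite[Theorem~3.9]{Ste2} the global case always occurs, at the level itself. Since (E) implies linear independence of the $\ch_\alpha$, Theorems~\ref{thm:indep} and~\ref{thm:global}(3) contain \cite[Theorem~3.16]{Ste2}.
\end{Remark}

\begin{Remark}\label{rem:open}
The condition $l\ge2$ holds for every compact symmetric space other than $S^1$, $S^2$ and $\bR P^2$. On $S^n$ we have $l\ge3$ for $n\ge5$. We do not know whether the rank conditions in Theorem~\ref{thm:main} can be weakened. In particular, for a general semidefinite $A$ on $S^2$ we obtain only the infinitely many levels of Theorem~\ref{thm:window}. Singular matrices which are balanced but not $T^r$-balanced are also not covered.
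\end{Remark}

\end{document}
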